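\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\pa{\partial}\def\rmd{\mathrm{d}}\def\rme{\mathrm{e}}
\def\tx{\tilde x}\def\eps{\varepsilon}\def\bd{\mathbf{d}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

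\begin{document}

\title{\bf Uniqueness and Non-Uniqueness of Viscosity Solutions\\ to Elliptic and Parabolic Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The value function of a mean field game is a viscosity solution of its master equation, on a finite horizon (Carmona--Delarue) and on a discounted infinite horizon (Song--Yang). It has been open whether this property characterizes the value function. We show that the answer depends on the third derivative of the Hamiltonian. For quadratic Hamiltonians on the torus, a Lipschitz solution of the parabolic master equation is its only viscosity solution. This needs no monotonicity, allows a common noise, and extends to general Hamiltonians for solutions that are semiconcave in the state. In contrast, for every non-quadratic Hamiltonian we use convex integration to construct smooth monotone costs for which the parabolic and elliptic master equations have infinitely many viscosity solutions. Non-uniqueness also occurs under all the assumptions of Song and Yang. H\"older continuity in the measure, with exponent above $1/2$, restores uniqueness for monotone elliptic equations on the torus at every discount rate.
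\end{abstract}

\noindent{\bf Keywords.} mean field games, elliptic master equations, viscosity solutions, weak--strong uniqueness, convex integration.

\section{Introduction}

Mean field games, due to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe Nash equilibria among a continuum of small players. Lions \cite{Lions} observed that the equilibrium value, as a function of one player's state and of the population distribution, should solve a single equation, the master equation. Classical solutions exist for smooth monotone data \cite{CDLL,CD,GMMZ}. The stationary equation for discounted costs was studied on the torus by Cardaliaguet--Porretta \cite{CP}. Song--Yang \cite{SY1,SY2} studied it on the line through infinite-time forward-backward stochastic differential equations, and called it the elliptic master equation.

With the sign conventions of \cite{SY2}, the elliptic equation is
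\begin{equation}\label{eq:ell}
rU=H(x,\mu,\pa_xU)+\tfrac12\Delta_xU+\int\Big[\tfrac12\dv_{\tx}\pa_\mu U+\pa_\mu U\cdot\pa_yH\big(\tx,\mu,\pa_xU(\tx,\mu)\big)\Big]\mu(\rmd\tx)+\tfrac{\beta^2}2\cN U .
\end{equation}
Here $r>0$ is the discount rate, $\pa_\mu U=\pa_\mu U(x,\mu,\tx)$ is the Lions-derivative, and the operator $\cN$, recalled in Section~\ref{sec:prelim}, comes from a common noise of intensity $\beta\ge0$. The parabolic equation, with $r\ge0$, is
\begin{equation}\label{eq:par}
-\pa_tU+rU=\text{right-hand side of \eqref{eq:ell}}\quad\text{for }0<t<T,\qquad U(T,\cdot,\cdot)=G .
\end{equation}

Several notions of non-classical solution are in use. Monotone solutions \cite{Ber,CS,Mey} are unique when the data are monotone. The weak solutions of Mou--Zhang \cite{MZ} and the Lipschitz solutions of Bertucci--Lasry--Lions \cite{BLL} are unique without monotonicity, but they are Lipschitz in $\mu$ by definition and are defined along flows of measures. These notions are compared in \cite{LLMW}. The most direct notion is the one of Crandall--Lions \cite{CL}: one asks that $U$ and $\pa_xU$ be continuous and moves all other derivatives onto a touching test function. Carmona--Delarue \cite[Section~4.4.3]{CD} introduced it for parabolic master equations and Song--Yang \cite[Section~4]{SY2} for \eqref{eq:ell}. Both works prove that the value function is a viscosity solution. Uniqueness is another matter, because the equation contains $\pa_xU(\tx,\mu)$ at every $\tx$ and even classical solutions violate the comparison principle. Mou--Zhang \cite[Section~1.2]{MZ} point out that uniqueness is unclear for this reason, and the uniqueness theorem of \cite{SY2} concerns smooth solutions.

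In this paper we answer this question. For $H=h(y)+F(x,\mu)$ on the torus and $\beta=0$, our main result (Theorem~\ref{thm:main}) is the following dichotomy.
\begin{quote}
\emph{The parabolic master equation has a unique viscosity solution whenever it has a Lipschitz solution if, and only if, $h$ is a polynomial of degree at most two.}
\end{quote}
The uniqueness half (Theorem~\ref{thm:ws}) holds with common noise and for non-separable Hamiltonians. It asks nothing of the viscosity solution in the measure variable beyond continuity. It also holds for every Hamiltonian if $\Delta_xU$ is bounded on one side, and for \eqref{eq:ell} if $r$ is large. For general $r$ we prove that a viscosity solution is generated by equilibria as soon as it is $C^{1,1}$ in $x$ and, together with $\pa_xU$, H\"older continuous in $\mu$ with exponent above $1/2$ (Theorem~\ref{thm:holder}).

The non-uniqueness half (Theorem~\ref{thm:flex}) is unrelated to multiplicity of equilibria. It occurs for costs of the form $f_1(x)+\int f_2\,\rmd\mu$, for which the optimal feedback ignores the population. The additional solutions are uniformly close to the classical one, together with their gradients in $x$, and coincide with it outside a small set of measures. They also exist on the line, for data satisfying all the assumptions of \cite{SY2} (Corollary~\ref{cor:line}). The multiple classical solutions exhibited in \cite{SY1,SY2} are of a different nature, since they differ from each other by unbounded functions.

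The construction rests on two observations. If $\pa_{yyy}H\neq0$, a rapid oscillation of $\pa_xU$ changes the mean velocity of the population and hardly changes $U$. The oscillation has a very large second derivative, but this can be hidden from test functions by adding a steep sawtooth in the measure variable. We arrange that the sawtooth is flat only where its phase matches the position $x$ of the tagged player. At touching points the population can then be given a velocity that depends on $x$, which is enough to cancel any small error. Iterating this correction is a form of convex integration, in the tradition of Nash \cite{Nash} and De Lellis--Sz\'ekelyhidi \cite{DS}.

Some ingredients have precedents. Non-uniqueness of viscosity solutions for linear transport with a prescribed continuous drift goes back to \cite{CL}, whereas our data are smooth and the rough drift is produced by the solution. Our corrector is of the kind used in homogenization \cite{Evans}. Entropy penalization is used for Hamilton--Jacobi equations on spaces of measures in \cite{FK,DaSe}; we use the entropy as a multiplicative weight in order to absorb the nonlocal term. The Fourier mollification comes from \cite{CeD}, and regularized Wasserstein distances appear in \cite{BL}. For finite state spaces, \cite{BLL} proves a weak--strong principle for limits of smooth approximate solutions.

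We do not know whether Theorem~\ref{thm:ws} holds for \eqref{eq:ell} with monotone data and small $r$, or whether the exponent $1/2$ is optimal. Non-uniqueness is proved only for $\beta=0$.

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:ws} and~\ref{sec:holder} contain the uniqueness results. Section~\ref{sec:ci} carries out the convex integration, and Section~\ref{sec:main} derives the dichotomy and the example on the line.

\section{Preliminaries}\label{sec:prelim}

The state space $E$ is the torus $\T^d=\R^d/\Z^d$, except in Sections~\ref{sec:ci} and~\ref{sec:main}, where we also allow $E=\R$ with $\beta=0$. We write $\cP$ for the probability measures on $\T^d$ with the distance $\cW_1$, or for those on $\R$ with finite second moment, with the distance $\cW_2$. We set $\la\mu,f\ra=\int f\,\rmd\mu$ and $P_s=\rme^{s\Delta/2}$, and denote by $\mu^z$ the translate of $\mu$ by $z$. We shall also use
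\[
\bd(\mu,\nu)\triangleq\sup\{\la\mu-\nu,f\ra:\ f\in C^2(E),\ |D^2f|\le1\},
\]
with the additional constraint $|f'(0)|\le1$ if $E=\R$. This metric induces the topology of $\cP$ and is complete. (On $\R$, test against convex functions that vanish on $[-R,R]$ and grow quadratically: a Cauchy sequence has uniformly integrable second moments.) Taylor's formula gives
\begin{equation}\label{eq:speed}
\bd(P_s\mu,\mu)\le Cs,\qquad \bd\big((\mathrm{id}+v)_\#\mu,\mu\big)\le C\|v\|_{L^2(\mu)}+\|v\|_{L^2(\mu)}^2,
\end{equation}
with $C$ uniform on bounded subsets of $\cP$.

A \emph{test function} is a function $\Psi(t,x,\mu)$ that is jointly continuous together with $\pa_t\Psi$, $\pa_x\Psi$, $\pa_{xx}\Psi$, $\pa_\mu\Psi$ and $\pa_{\tx}\pa_\mu\Psi$. If $\beta>0$ we require the same of $\pa_x\pa_\mu\Psi$ and $\pa_{\mu\mu}\Psi$. If $E=\R$ we require, as in \cite{SY2}, that $\int(|\pa_\mu\Psi|^2+|\pa_{\tx}\pa_\mu\Psi|^2)\rmd\mu$ be bounded on compact sets. Define
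\begin{align*}
b_U(t,x,\mu)&\triangleq\pa_yH(x,\mu,\pa_xU(t,x,\mu)),\qquad \cN\Psi\triangleq\Delta_z\big[\Psi(t,x+z,\mu^z)\big]_{z=0},\\
\cL_U\Psi&\triangleq\pa_t\Psi+\int\Big[\tfrac12\dv_{\tx}\pa_\mu\Psi(t,x,\mu,\tx)+b_U(t,\tx,\mu)\cdot\pa_\mu\Psi(t,x,\mu,\tx)\Big]\mu(\rmd\tx),\\
\cF_U[\Psi]&\triangleq\cL_U\Psi+\tfrac12\Delta_x\Psi+\tfrac{\beta^2}2\cN\Psi+H(x,\mu,\pa_xU)-rU,\qquad \cR[U]\triangleq\cF_U[U].
\end{align*}
Both master equations read $\cR[U]=0$. In the elliptic case all functions are independent of $t$, and conditions on $t$ are to be ignored. A \emph{classical solution} is a test function that solves the equation pointwise. The operator $\cL_U$ is of first order in $(t,\mu)$, so it obeys the ordinary product and chain rules.

\begin{defn}[\cite{CD,SY2}]\label{def:visc}
Let $U$ and $\pa_xU$ be jointly continuous, on $[0,T]\times E\times\cP$ and with $U(T,\cdot,\cdot)=G$ in the parabolic case. We call $U$ a viscosity solution if, for every test function $\Psi$, we have $\cF_U[\Psi]\ge0$ at each local maximum, and $\cF_U[\Psi]\le0$ at each local minimum, of $U-\Psi$ with $0<t<T$.
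\end{defn}

The following assumption is in force in the rest of this section and in Sections~\ref{sec:ws} and~\ref{sec:holder}.

\begin{assum}\label{as:H}
$E=\T^d$, and $H$, $\pa_yH$, $\pa_{yy}H$ are Lipschitz on $\T^d\times\cP\times\{|y|\le R\}$ for every $R$.
\end{assum}

Let $V$ and $\pa_xV$ be continuous, and Lipschitz in $(x,\mu)$ uniformly in $t$. Let $B,B',B^0$ be independent Brownian motions. Given $(t,x,\mu)$, set $Z_u=x+B_u+\beta B_u^0$, and let $m_u$ be the conditional law, given $B^0$, of the solution of
\[
\rmd X_u=b_V(t+u,X_u,m_u)\rmd u+\rmd B'_u+\beta\,\rmd B^0_u,\qquad X_0\sim\mu .
\]
The translate $\bar m_u$ of $m_u$ by $-\beta B^0_u$ solves, pathwise,
\begin{equation}\label{eq:FP}
\pa_u\bar m=\tfrac12\Delta\bar m-\dv(\bar b\,\bar m),\qquad \bar b_u=b_V(t+u,\cdot+\beta B_u^0,m_u).
\end{equation}
In the spirit of \cite{BLL}, we make the following definition.

\begin{defn}
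Such a $V$ is a Lipschitz solution if it satisfies the terminal condition and, for all $(t,x,\mu)$ and all $h>0$ with $t+h\le T$,
\begin{equation}\label{eq:rep}
V(t,x,\mu)=\E\Big[\rme^{-rh}V(t+h,Z_h,m_h)+\int_0^h\rme^{-ru}H\big(Z_u,m_u,\pa_xV(t+u,Z_u,m_u)\big)\rmd u\Big].
\end{equation}
\end{defn}

By It\^o's formula, a classical solution with $\pa_xV$ Lipschitz in $\mu$ is a Lipschitz solution. Comparing \eqref{eq:rep} with It\^o's formula for a test function as $h\downarrow0$ shows that a Lipschitz solution is a viscosity solution. For the existence of solutions that are Lipschitz in the measure, see \cite{BLL} for short horizons and \cite{CDLL,MZ} for monotone data.

\section{Weak--strong uniqueness}\label{sec:ws}

We first approximate a Lipschitz solution by test functions. We then compare these with an arbitrary viscosity solution, using a weight built from the entropy. Set $\ell(t)=1+(T-t)^{-1/2}$ in the parabolic case and $\ell=1$ in the elliptic case.

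\subsection{Regularization of Lipschitz solutions}

\begin{lem}\label{lem:moll}
Let $V$ be a Lipschitz solution and $T'<T$. For large $n$ there are test functions $V_n$ on $[0,T']\times\T^d\times\cP$ such that $V_n\to V$, $\pa_xV_n\to\pa_xV$ and $\cR[V_n]\to0$ uniformly, and
\begin{equation}\label{eq:Vn}
|\pa_xV_n|+|\pa_{xx}V_n|+|\pa_\mu V_n|\le C,\qquad|\pa_{\tx}\pa_\mu V_n|\le C\ell(t).
\end{equation}
The constant depends only on $d$, $H$ and the Lipschitz constants of $V$ and $\pa_xV$.
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{eq:dLip}
|V(t,x,\mu)-V(t,x,\mu')|\le C\ell(t)\,\bd(\mu,\mu').
\end{equation}
Let $m,m'$ start from $(t,\mu)$ and $(t,\mu')$, and let $h\le1\wedge(T-t)$. For smooth $f$ with $|\nabla f|\le1$, solve $\pa_uf_u+\frac12\Delta f_u+\bar b_u\cdot\nabla f_u=0$ on $[0,h]$ with $f_h=f$. Since $\bar b$ is bounded and Lipschitz in space, Duhamel's formula gives $|\nabla f_u|\le C$ and $|D^2f_0|\le Ch^{-1/2}$. By \eqref{eq:FP},
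\[
\la\bar m_h-\bar m_h',f\ra=\la\mu-\mu',f_0\ra+\int_0^h\la\bar m'_u,(\bar b_u-\bar b'_u)\cdot\nabla f_u\ra\rmd u
\le \frac{C\bd(\mu,\mu')}{\sqrt h}+C\int_0^h\cW_1(m_u,m'_u)\rmd u .
\]
Gronwall's lemma yields $\cW_1(m_h,m_h')\le Ch^{-1/2}\bd(\mu,\mu')$. Now \eqref{eq:rep} with $h=1\wedge(T-t)$ gives \eqref{eq:dLip}.

\emph{Step 2.} Let $K_n$ be the Fej\'er kernel and $\Lambda_n\mu=(1-\frac1n)K_n*\mu+\frac1n$. Take independent random variables $s\in(0,\frac1n)$, $y\in\R^d$ with $|y|\le\frac1n$, and $\vartheta$, each with a smooth compactly supported density. The variable $\vartheta$ takes values in the real trigonometric polynomials with mean zero and the frequencies of $K_n$. We choose its law radial for the $L^2$ norm, hence invariant under translations of $\T^d$, and such that $\|\vartheta\|_{C^1}\le\frac1{2n}$. With $\E'$ the expectation over these variables, set
\[
V_n(t,x,\mu)\triangleq\E'\,V(t+s,x+y,\Lambda_n\mu+\vartheta).
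\]
This is a smooth function of $t$, $x$ and finitely many Fourier coefficients of $\mu$. The convergence of $V_n$ and $\pa_xV_n$ and the bounds on the $x$-derivatives are clear. The map $\mu\mapsto\Lambda_n\mu+\vartheta$ does not expand $\cW_1$ or $\bd$. Hence the linear derivative $\varphi=\frac{\delta V_n}{\delta\mu}(t,x,\mu,\cdot)$ satisfies
\[
|\la\nu-\nu',\varphi\ra|\le C\min\{\cW_1(\nu,\nu'),\,\ell(t)\bd(\nu,\nu')\},\qquad\nu,\nu'\in\cP .
\]
Take $\nu'=\delta_z$, and $\nu=\delta_{z+e}$ or $\nu=\frac12(\delta_{z+e}+\delta_{z-e})$. Since $\pa_\mu V_n=\nabla\varphi$, letting $e\to0$ proves \eqref{eq:Vn}.

\emph{Step 3.} Fix $(t,x,\mu)$ and $(s,y,\vartheta)$. Put $\nu=\Lambda_n\mu+\vartheta$, and let $\nu_h$ be the flow started from $(t+s,\nu)$ and driven by the same $B^0$. Write $b=b_V(t,\cdot,\mu)$ and $b'=b_V(t+s,\cdot,\nu)$. As $h\downarrow0$, almost surely and uniformly over $1$-Lipschitz $f$,
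\begin{align*}
h^{-1}\la\Lambda_n\bar m_h+\vartheta-\nu,f\ra&\to\textstyle\int j\cdot\nabla f,& j&=(1-\tfrac1n)\big[K_n*(b\mu)-\tfrac12\nabla K_n*\mu\big],\\
h^{-1}\la\bar\nu_h-\nu,f\ra&\to\textstyle\int j'\cdot\nabla f,& j'&=b'\nu-\tfrac12\nabla\nu,
\end{align*}
and both quotients are bounded by a constant depending on $n$. The first limit is \eqref{eq:FP} tested against $K_n*f$. For the second, use
\[
\la\bar\nu_h,f\ra=\la P_h\nu,f\ra+\int_0^h\la\bar\nu_u,\bar b'_u\cdot\nabla P_{h-u}f\ra\rmd u,
\]
where $\bar b'$ is the drift of $\bar\nu$. As $\nu$ is smooth, this formula with bounded $f$ shows that $\bar\nu_u\to\nu$ in total variation, and the limit follows. Moreover,
\[
j'-j=b'(\tfrac1n+\vartheta)-\tfrac12\nabla\vartheta+(1-\tfrac1n)\big[b'\,K_n*\mu-K_n*(b\mu)\big].
\]
Since $b_V$ is uniformly continuous, $\|j'-j\|_{L^1}\le\eps_n$ for a sequence $\eps_n\to0$ that is independent of all the variables. Thus
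\begin{equation}\label{eq:close}
\limsup_{h\downarrow0}h^{-1}\cW_1(\Lambda_n\bar m_h+\vartheta,\bar\nu_h)\le\eps_n .
\end{equation}

The law of $\vartheta$ is translation invariant and $\Lambda_n$ commutes with translations, so
\[
V_n(t+h,Z_h,m_h)=\E'\,V\big(t+s+h,Z_h+y,(\Lambda_n\bar m_h+\vartheta)^{\beta B^0_h}\big).
\]
Replace the last measure by $\nu_h$, using \eqref{eq:close}, and apply \eqref{eq:rep} at $(t+s,x+y,\nu)$. We obtain
\[
\frac{\rmd}{\rmd h}\Big|_{h=0}\E\big[\rme^{-rh}V_n(t+h,Z_h,m_h)\big]=-\E'H\big(x+y,\nu,\pa_xV(t+s,x+y,\nu)\big)+O(\eps_n).
\]
By It\^o's formula the left side is $\cL_VV_n+\frac12\Delta_xV_n+\frac{\beta^2}2\cN V_n-rV_n$. Since $b_{V_n}\to b_V$ uniformly and $\pa_\mu V_n$ is bounded, $\cR[V_n]\to0$ uniformly.
\end{proof}

\subsection{The uniqueness theorem}

\begin{thm}\label{thm:ws}
Let Assumption~\ref{as:H} hold and $\beta\ge0$. Let $V$ be a Lipschitz solution and $U$ a viscosity solution of the same master equation. Suppose that one of the following holds:
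\begin{itemize}
\item[(a)] $\pa_{yy}H(x,\mu,y)$ does not depend on $y$;
\item[(b)] for some $R$, either $\Delta_xU\le R$ for all $(t,\mu)$ or $\Delta_xU\ge-R$ for all $(t,\mu)$, in the sense of distributions.
\end{itemize}
Then $U=V$ in the parabolic case. In the elliptic case $U=V$ provided $r\ge r_0$, where $r_0$ depends only on $d$, $H$, the Lipschitz constants of $V$ and $\pa_xV$, $\sup|\pa_xU|$ and, in case \textup{(b)}, $R$.
\end{thm}

\begin{proof}
We treat the parabolic case first. Fix $T'<T$ and $\delta>0$, and set $W=U-V_n$. Constants $C$ do not depend on $T'$, $\delta$, $n$ or on the number $\Lambda$ below.

\emph{Step 1: the weight.} Let $\cE(\mu)=\int\mu\log\mu\ge0$, $\mu_\delta=P_\delta\mu$ and $J=\int|\nabla\mu_\delta|$. The function $\cE_\delta(\mu)=\cE(\mu_\delta)$ is a test function, with $\pa_\mu\cE_\delta=P_\delta\nabla\log\mu_\delta$. It is translation invariant, and
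\begin{equation}\label{eq:ent}
\cL_U\cE_\delta\le-\frac12\int\frac{|\nabla\mu_\delta|^2}{\mu_\delta}+\|b_U\|_\infty J\le-\frac12J^2+CJ .
\end{equation}
Set
\[
\Theta_0(t,\mu)=\frac Tt\exp\Big(\Lambda\int_t^T\ell+\cE_\delta(\mu)\Big)\ge1,\qquad M=\sup_{0<t\le T',\,x,\,\mu}\frac{|W|}{\Theta_0},\qquad\Theta=M\Theta_0 .
\]
Suppose $M>0$. The supremum is attained at some $(t,x,\mu)$. If $t=T'$, then $M\le\sup|W(T',\cdot,\cdot)|$. If $t<T'$, then $V_n+\Theta$ touches $U$ from above or $V_n-\Theta$ touches $U$ from below. In either case $\pa_xU=\pa_xV_n$ at that point, and $\cN\Theta=0$. Definition~\ref{def:visc} and \eqref{eq:ent} give
\begin{equation}\label{eq:touch}
0\le|\cR[V_n]|+|I|+\Theta\big(-r-\Lambda\ell(t)-\tfrac12J^2+CJ\big),
\end{equation}
where
\[
I=\int\pa_\mu V_n(t,x,\mu,\tx)\cdot(b_U-b_{V_n})(t,\tx,\mu)\,\mu(\rmd\tx).
\]

\emph{Step 2: the nonlocal term.} The function $\pa_xU$ is continuous on a compact set. Together with \eqref{eq:Vn}, this shows that the integrand of $I$ has a modulus of continuity in $\tx$ which may depend on $T'$, but not on $n$ or $(t,x,\mu)$. We may therefore integrate against $\mu_\delta$ in place of $\mu$, at a cost $\varpi(\delta)$ that is independent of $n$ and tends to $0$ with $\delta$. Next,
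\[
b_U-b_{V_n}=\pa_{yy}H(\tx,\mu,\pa_xV_n)\,\pa_xW+O(|\pa_xW|^2),
\]
and the remainder is absent in case (a). At the given $(t,\mu)$ we have $|W(t,\tx,\mu)|\le\Theta$ for \emph{all} $\tx$. Integration by parts and \eqref{eq:Vn} give
\[
\Big|\int\pa_\mu V_n\cdot\pa_{yy}H\,\pa_xW\,\mu_\delta\Big|=\Big|\int W\dv_{\tx}\big(\mu_\delta\,\pa_{yy}H\,\pa_\mu V_n\big)\Big|\le C\Theta\,(\ell(t)+J).
\]
In case (b), suppose that $\Delta_xW\le C$; otherwise argue with $-W$. Testing this inequality against $(\Theta-W)\mu_\delta\ge0$, we find
\[
\int|\pa_xW|^2\mu_\delta\le C\int(\Theta-W)\mu_\delta+\int(\Theta-W)\,\pa_xW\cdot\nabla\mu_\delta\le C\Theta\,(1+J).
\]
In both cases $|I|\le\varpi(\delta)+C\Theta(\ell(t)+J)$.

\emph{Step 3.} The quantity $CJ-\frac12J^2$ is bounded above. We can thus fix $\Lambda$, independently of $T'$, $\delta$ and $n$, so that \eqref{eq:touch} implies $M\le\Theta\le|\cR[V_n]|+\varpi(\delta)$. In all cases,
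\[
M\le\sup|W(T',\cdot,\cdot)|+\sup|\cR[V_n]|+\varpi(\delta).
\]
Let $0<t<T$ and $\cE(\mu)<\infty$. Since $\cE_\delta\le\cE$, the number $\Theta_0(t,\mu)$ is bounded independently of $\delta$. In the inequality $|W(t,x,\mu)|\le M\Theta_0(t,\mu)$, let $n\to\infty$, then $\delta\to0$, then $T'\to T$. As $U$ and $V$ have the same terminal value, we get $U(t,x,\mu)=V(t,x,\mu)$. Measures of finite entropy are dense, so $U=V$.

In the elliptic case take $\Theta_0=\exp\cE_\delta$. The same computation applies, with $r$ in the role of $\Lambda$.
\end{proof}

\section{Solutions that are H\"older continuous in the measure}\label{sec:holder}

For small discount rates the maximum principle above is not enough. In this section we show instead that a moderately regular viscosity solution is carried by equilibria. No Lipschitz solution is assumed to exist.

\begin{thm}\label{thm:holder}
Let Assumption~\ref{as:H} hold, $\beta=0$, and let $U$ be a viscosity solution. Suppose that $\pa_xU$ is Lipschitz in $x$, and that $U$ and $\pa_xU$ are $\gamma$-H\"older in $\mu$ for some $\gamma\in(\frac12,1]$, uniformly in the other variables. Then for every $(t_0,\mu_0)$ there is a flow $m$ with $m_{t_0}=\mu_0$ such that $u(t,x)=U(t,x,m_t)$ and $m$ solve the mean field game system
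\begin{equation}\label{eq:MFG}
\pa_tu+\tfrac12\Delta u+H(x,m_t,\nabla u)=ru,\qquad\pa_tm=\tfrac12\Delta m-\dv\big(m\,\pa_yH(x,m_t,\nabla u)\big)
\end{equation}
on $(t_0,T)$, or on $(t_0,\infty)$ in the elliptic case. The first equation holds classically.
\end{thm}

\begin{proof}
An elliptic viscosity solution is also a time-independent parabolic one, because $\pa_t\Psi=0$ at touching points. So it suffices to treat the parabolic case. By Schauder's theorem the equation $\pa_tm=\frac12\Delta m-\dv(b_U(t,\cdot,m_t)m)$ has a solution starting from $\mu_0$. We fix any such solution and write $b_t=b_U(t,\cdot,m_t)$.

\emph{Step 1: a regularized distance.} Fix an integer $s>d/2+2$. For $\eta>0$ and $\sigma\in H^{-s}(\T^d)$, let
\[
D_\eta(\sigma)=\max\big\{\la\sigma,f\ra-\tfrac\eta2\|f\|_{H^s}^2:\ f\in H^s,\ |\nabla f|\le1\big\}.
\]
By strong concavity, the maximizer is unique and Lipschitz in $\sigma$, and it is the derivative of $D_\eta$. The curve $m$ is $C^1$ in $H^{-s}$. Hence $D(t,\mu)=D_\eta(\mu-m_t)$ is a test function, with $\pa_\mu D=\nabla f$, where $f$ is the maximizer for $\sigma=\mu-m_t$. By Dini's theorem, $0\le D_\eta(\mu-\nu)\uparrow\cW_1(\mu,\nu)$ uniformly as $\eta\downarrow0$. Since $D_{\eta/2}\ge D_\eta+\frac\eta4\|f\|_{H^s}^2$, we also have $\eta\|f\|_{H^s}^2\to0$ uniformly. We claim that
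\begin{equation}\label{eq:LD}
\cL_UD\le C\,\cW_1(\mu,m_t)^\gamma+o(1)\quad\text{uniformly as }\eta\downarrow0 .
\end{equation}
Indeed,
\[
\cL_UD=\tfrac12\la\sigma,\Delta f\ra+\la\sigma,b_t\cdot\nabla f\ra+\la\mu,(b_U(t,\cdot,\mu)-b_t)\cdot\nabla f\ra .
\]
The last term is at most $C\cW_1(\mu,m_t)^\gamma$. The first is nonpositive, because $P_hf$ is a competitor whose $H^s$ norm does not exceed that of $f$. For the second, let $L$ bound the Lipschitz constants of the $b_t$, and let $\Phi_h$ be the flow of $v=P_\delta b_t$. The competitor $\rme^{-Lh}f\circ\Phi_h$ has $H^s$ norm at most $\rme^{C_\delta h}\|f\|_{H^s}$. Letting $h\downarrow0$ in the optimality inequality gives
\[
\la\sigma,v\cdot\nabla f\ra\le L\la\sigma,f\ra+C_\delta\,\eta\|f\|_{H^s}^2\le L\,\cW_1(\mu,m_t)+C_\delta\,\eta\|f\|_{H^s}^2 .
\]
As $|v-b_t|\le C\sqrt\delta$ and $\delta$ is arbitrary, \eqref{eq:LD} follows.

\emph{Step 2.} Let $\phi$ be smooth and let $u-\phi$ have a strict local maximum at an interior point $(\bar t,\bar x)$. Maximize $U-\phi-D^2/\eps$ over the product of a small closed ball around $(\bar t,\bar x)$ with $\cP$. As $\eta\downarrow0$, a subsequence of maximizers converges to a maximizer $(t_\eps,x_\eps,\mu_\eps)$ of $U-\phi-\cW_1(\mu,m_t)^2/\eps$. Put $w_\eps=\cW_1(\mu_\eps,m_{t_\eps})$. Comparison with $\mu=m_{t_\eps}$ gives $w_\eps^2/\eps\le Cw_\eps^\gamma$. Thus $w_\eps\to0$ and $(t_\eps,x_\eps)\to(\bar t,\bar x)$ as $\eps\downarrow0$. For small $\eps$, apply Definition~\ref{def:visc} and \eqref{eq:LD}, and let $\eta\downarrow0$. At $(t_\eps,x_\eps,\mu_\eps)$ we obtain
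\[
-\big[\pa_t\phi+\tfrac12\Delta\phi+H(x,\mu,\pa_xU)-rU\big]\le C\,w_\eps^{1+\gamma}/\eps\le Cw_\eps^{2\gamma-1}\longrightarrow0 .
\]
Minima are treated in the same way, with $U-\phi+D^2/\eps$. So $u$ is a viscosity solution of a linear heat equation with source $H(x,m_t,\nabla u)$. The source is continuous and Lipschitz in $x$, hence $u$ is a classical solution.
\end{proof}

\begin{cor}
Let Assumption~\ref{as:H} hold and $\beta=0$. Suppose $H=H_0(x,y)+F(x,\mu)$, where $H_0$ is strictly concave in $y$ and $\la\mu-\nu,F(\cdot,\mu)-F(\cdot,\nu)\ra\ge0$ for all $\mu,\nu$. For every $r>0$, equation \eqref{eq:ell} has at most one viscosity solution with the regularity of Theorem~\ref{thm:holder}.
\end{cor}

\begin{proof}
Two such solutions give solutions $(u,m)$ and $(u',m')$ of \eqref{eq:MFG} that start from the same $\mu_0$, with $u,u'$ and their gradients bounded. Following \cite{LL}, integrate the derivative of $\rme^{-rt}\la m_t-m'_t,u-u'\ra$ over $(0,\infty)$. Monotonicity and strict concavity give $\nabla u=\nabla u'$ almost everywhere for $m+m'$. Hence $m=m'$, and then $u=u'$ by the maximum principle.
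\end{proof}

\section{Convex integration for master equations}\label{sec:ci}

Throughout this section $\beta=0$. We first show that the residual of an approximate solution only has to be small relative to its gradient in $\mu$. We then reduce this relative error to zero by an iteration.

\subsection{A stability lemma}

For a bounded smooth vector field $\rho_\alpha$ on $E$, write
\[
X_\alpha\Psi(t,x,\mu)\triangleq\int\rho_\alpha(\tx)\cdot\pa_\mu\Psi(t,x,\mu,\tx)\,\mu(\rmd\tx).
\]

\begin{lem}\label{lem:stab}
Let $E=\T^d$ or $\R$, and let $H$ and $\pa_yH$ be continuous. Let $U_q$ be test functions that satisfy the terminal condition, with $|b_{U_q}|\le C(1+|x|)$. Suppose that $U_q\to U$ and $\pa_xU_q\to\pa_xU$ uniformly, and that
\[
|\cR[U_q]|\le\eps_q\max_\alpha|X_\alpha U_q|,\qquad\eps_q\to0,
\]
for a fixed finite family of fields $\rho_\alpha$. Then $U$ is a viscosity solution.
\end{lem}

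\begin{proof}
Let $U-\Psi$ have a local maximum at $z_0=(t_0,x_0,\mu_0)$; minima are symmetric. Add $|t-t_0|^2+|x-x_0|^4$ to $\Psi$ near $z_0$, which does not change $\cF_U[\Psi](z_0)$. Choose $\delta_q\to0$ with $\delta_q^2>2\sup|U_q-U|$. On a small closed ball around $\mu_0$, apply Ekeland's principle \cite{Eke} for the metric $\bd$ to the function $\mu\mapsto\max_{t,x}(U_q-\Psi)$, where $(t,x)$ ranges over a small closed ball around $(t_0,x_0)$. We obtain points $z_q=(t_q,x_q,\mu_q)$ with $\bd(\mu_q,\mu_0)\le\delta_q$ and $(U_q-\Psi)(z_q)\ge(U_q-\Psi)(z_0)$, such that $z_q$ maximizes $U_q-\Psi-\delta_q\bd(\mu,\mu_q)$. The added term forces $z_q\to z_0$.

Put $\Phi=U_q-\Psi$. At $z_q$ we have $\pa_t\Phi=0$ and $\Delta_x\Phi\le0$. Comparing $\mu_q$ with $P_s\mu_q$ and with $(\mathrm{id}+sv)_\#\mu_q$ as $s\downarrow0$, we deduce from \eqref{eq:speed} that
\[
\int\dv_{\tx}\pa_\mu\Phi\,\rmd\mu_q\le C\delta_q,\qquad\|\pa_\mu\Phi\|_{L^2(\mu_q)}\le C\delta_q .
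\]
In particular $X_\alpha U_q(z_q)$ is bounded, and
\[
-C\eps_q\le\cR[U_q](z_q)\le\cF_{U_q}[\Psi](z_q)+C\delta_q .
\]
Letting $q\to\infty$ gives $\cF_U[\Psi](z_0)\ge0$. To pass to the limit in the integrals when $E=\R$, realize the $\mu_q$ by random variables converging in $L^2$. The drifts then converge in $L^2$, while the derivatives of $\Psi$ converge in probability and are bounded in $L^2$.
\end{proof}

\subsection{Approximate solutions}

\begin{assum}\label{as:ci}
$V$ is a classical solution of \eqref{eq:ell} or \eqref{eq:par}, and one of the following holds.
\begin{itemize}
\item[(T)] $E=\T$, and $H$ is jointly continuous together with three derivatives in $y$.
\item[(R)] $E=\R$, $H=H_0(x,y)+F(\mu)$ and $V=v(x)+\la\mu,g\ra$. Here $F$ is continuous, $H_0$ and $v$ are smooth, $g\in C_c^\infty(\R)$, $|\pa_yH_0|\le C(1+|x|+|y|)$ and $|v'|\le C(1+|x|)$.
\end{itemize}
Moreover, there is $\omega_*=(t_*,\mu_*)$, with $0<t_*<T$, such that for every $x$ the function
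\begin{equation}\label{eq:nondeg}
\tx\longmapsto\pa_{yyy}H\big(\tx,\mu_*,\pa_xV(t_*,\tx,\mu_*)\big)\,\pa_\mu V(t_*,x,\mu_*,\tx)
\end{equation}
takes both signs.
\end{assum}

Since $\int\pa_\mu V\,\rmd\tx=0$, the last condition holds if the first factor never vanishes and the second is not identically zero for any $x$.

In case (T), let $\bar E=\T$ and $\iota(x)=x$. In case (R), let $\bar E=[-\infty,\infty]$ and $\iota(x)=\frac14\tanh x$. In both cases $\iota$ embeds $\bar E$ in $\T$. Let $Y$ be the compact space $[0,T]\times\cP(\bar E)$, where $\cP(\bar E)$ carries the weak topology, and write $\omega=(t,\mu)$ for its points. A function is \emph{cylindrical} if it has the form
\[
f\big(t,\iota(x),\la\mu,\varphi_1\ra,\dots,\la\mu,\varphi_m\ra\big),
\]
with $f$ and the $\varphi_i$ smooth and the $\varphi_i'$ compactly supported in $E$. Cylindrical functions are test functions. They are dense in $C(Y\times\bar E)$ by the Stone--Weierstrass theorem and are stable under smooth compositions, so they supply partitions of unity. Supports in $Y$ refer to the variable $\omega$, and $\|\cdot\|$ is the supremum norm. For cylindrical $W$ and $U=V+W$, the identity $\cR[V]=0$ gives
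\begin{equation}\label{eq:res}
\cR[U]=\cL_UW+\tfrac12\pa_{xx}W-rW+H(x,\mu,\pa_xU)-H(x,\mu,\pa_xV)+\int\pa_\mu V\,(b_U-b_V)\,\rmd\mu .
\end{equation}
This function is continuous on $Y\times\bar E$ and vanishes off the support of $W$. In case (R) we use here that $(1+|x|)\iota'(x)\to0$ at infinity, and that all the integrands have compact support in $\R$.

\medskip\noindent\emph{The intervals.} By compactness there are finitely many closed sets $E_\alpha\subset\bar E$ and distinct points $x_\alpha\in E\setminus E_\alpha$, indexed by $\alpha\in\cA_0$, with two properties. The function \eqref{eq:nondeg} at $\tx=x_\alpha$ has one strict sign for all $x\in E_\alpha$. For each of the two signs, the corresponding sets $E_\alpha$ cover $\bar E$. These properties survive a small change of $\mu_*$. We may therefore assume that $\mu_*$ has full support and an atom at a point $x_c$ different from all the $x_\alpha$.

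Let $\cJ=\{0,1\}^{\cA_0\cup\{c\}}$ and $N=|\cJ|$. Take two further index sets $\cA_1$ and $\cA_2$, with $4N$ elements each. For $\alpha\in\cA_0\cup\cA_1\cup\cA_2$ choose small open intervals $J_\alpha$ whose closures are disjoint and avoid $x_c$, such that the first factor of \eqref{eq:nondeg} has a constant sign $\varsigma_\alpha\in\{\pm1\}$ on $\bar J_\alpha$. For $\alpha\in\cA_0$ we take $J_\alpha\ni x_\alpha$ so small that $\bar J_\alpha\cap E_\alpha=\emptyset$ and \eqref{eq:nondeg} keeps its sign on $E_\alpha\times\bar J_\alpha$. Choose $\rho_\alpha,\varphi_\alpha\in C_c^\infty(J_\alpha)$ with
\[
\rho_\alpha\not\equiv0,\qquad0\le\varsigma_\alpha\rho_\alpha\le1,\qquad\varphi_\alpha'=\varsigma_\alpha\ \text{ on }\supp\rho_\alpha,
\]
and set $z_\alpha(\mu)=\la\mu,\varphi_\alpha\ra$. Then $X_\alpha z_\alpha=\la\mu,|\rho_\alpha|\ra$.

We also need a function $z_c(\mu)=\la\mu,\varphi_c\ra$ that serves as a clock. Take $\varphi_c=\varrho^2\varphi((\cdot-x_c)/\varrho)$, with $\varphi\in C_c^\infty(-1,1)$ and $\varphi''(0)=1$. As $\varrho\to0$, $\cL_Vz_c(\omega_*)\to\frac12\mu_*(\{x_c\})$. Fix $\varrho$ so that $\cL_Vz_c(\omega_*)>0$ and $\supp\varphi_c$ avoids all the $\bar J_\alpha$. Disjointness of the supports gives
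\begin{equation}\label{eq:orth}
X_\alpha z_{\alpha'}=0\qquad\text{for all }\alpha'\ne\alpha,\text{ including }\alpha'=c .
\end{equation}

For a set $\cA$ of indices define
\[
M_\cA[U](\omega,x)\triangleq\min_{\pm}\ \max_{\alpha\in\cA,\ x\notin\bar J_\alpha}\ \pm X_\alpha U(\omega,x).
\]
This measures how well $U$ can be both raised and lowered by moving players who are away from $x$. By construction there are $c_0,p_0>0$ and a compact neighborhood $K\subset(0,T)\times\cP(\bar E)$ of $\omega_*$, as small as we wish, such that on $K$
\begin{equation}\label{eq:K}
\begin{gathered}
M_{\cA_0}[V]\ge2c_0,\qquad X_\alpha z_\alpha\ge c_0,\qquad\cL_{V+W}z_c\ge c_0\ \text{ if }\|\pa_xW\|\le p_0,\\
\varsigma_\alpha\,\pa_{yyy}H\big(\tx,\mu,\pa_xV(\omega,\tx)+p\big)\ge c_0\quad\text{for }\tx\in\bar J_\alpha,\ |p|\le2p_0 .
\end{gathered}
\end{equation}
All these objects remain fixed from now on.

\begin{defn}
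Let $\eps>0$ and $i\in\{1,2\}$. An $(\eps,i)$-solution is a cylindrical $W$, supported in $\Int K$, such that $\|\pa_xW\|<p_0$, $\|X_\alpha W\|<c_0$ for $\alpha\in\cA_0$, and
\begin{equation}\label{eq:approx}
|\cR[V+W]|<\eps\,M_{\cA_0\cup\cA_i}[V+W]\qquad\text{on }K\times\bar E .
\end{equation}
\end{defn}

The bound on $X_\alpha W$ ensures that $M_{\cA_0}[V+W]\ge c_0$ on $K\times\bar E$. The blocks $\cA_1$ and $\cA_2$ will exchange roles at each step: we move the players in one block and make the solution steep in the other.

\subsection{The iteration step}

\begin{lem}\label{lem:step}
Let $C_*=3c_0^{-1/2}$, and let $W$ be an $(\eps,i)$-solution with $\|\pa_xW\|+C_*\sqrt\eps<p_0$. For every $\eps'>0$ there is an $(\eps',3-i)$-solution $W'$ with
\[
\|W'-W\|\le\eps',\qquad\|\pa_xW'-\pa_xW\|\le C_*\sqrt\eps .
\]
\end{lem}

\begin{proof}
Write $U=V+W$, $\cA=\cA_0\cup\cA_i$ and $\cA'=\cA_{3-i}$. Divide $\cA'$ into $N$ groups of four, indexed by $j\in\cJ$. For the $j$-th group $\{\alpha_1,\dots,\alpha_4\}$, set $Z_j=z_{\alpha_1}+z_{\alpha_2}-z_{\alpha_3}-z_{\alpha_4}$.

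\emph{Step 1: the oscillation that cancels the residual at $x$.} There are continuous functions $e_\alpha:Y\times\bar E\to[0,\eps]$, $\alpha\in\cA$, with compact support in $\Int K\times(\bar E\setminus\bar J_\alpha)$, such that
\[
\cR[U]+\sum_{\alpha\in\cA}e_\alpha X_\alpha U=0 .
\]
Indeed, near any point of $K\times\bar E$, \eqref{eq:approx} provides indices $\alpha_\pm$ with $x\notin\bar J_{\alpha_\pm}$ and $\pm\eps X_{\alpha_\pm}U>|\cR[U]|$. There we take $e_{\alpha_\pm}=(\mp\cR[U])^+/|X_{\alpha_\pm}U|$ and set the other $e_\alpha$ equal to zero. A partition of unity glues these choices.

For $a\in\R$ and $\vartheta\in\T$, let
\[
\Gamma(\omega,\tx,a,\vartheta)=\pa_yH\big(\tx,\mu,\pa_xU(\omega,\tx)+a\cos2\pi\vartheta\big)-b_U(\omega,\tx).
\]
Let $\omega\in K$, $\alpha\in\cA$ and $\tx\in\bar J_\alpha$. The function $a\mapsto\varsigma_\alpha\int\Gamma\,\rmd\vartheta$ is even and vanishes at $0$. By \eqref{eq:K}, its second derivative is at least $c_0/2$ on $[-p_0,p_0]$. Hence there is a unique $a(\omega,x,\tx)\in[0,2\sqrt{\eps/c_0}]$ with
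\[
\int_\T\Gamma\big(\omega,\tx,a(\omega,x,\tx),\vartheta\big)\rmd\vartheta=e_\alpha(\omega,x)\rho_\alpha(\tx).
\]
Extended by zero, $a$ is continuous, with compact support in the set where $\omega\in\Int K$, $\tx\in\bigcup_{\alpha\in\cA}J_\alpha$ and $x\ne\tx$. Put
\[
Q(\omega,x,\tx,\vartheta)=\pa_\mu U(\omega,x,\tx)\,\Gamma\big(\omega,\tx,a(\omega,x,\tx),\vartheta\big),\qquad\bar Q=\int_\T Q\,\rmd\vartheta .
\]
Then
\begin{equation}\label{eq:cancel}
\cR[U](\omega,x)+\int\bar Q(\omega,x,\tx)\,\mu(\rmd\tx)=0 .
\end{equation}

\emph{Step 2: smooth approximations.} Fix $\eta>0$. We choose the following objects.

(i) View $a$ as a function of $(\omega,\iota(x),\tx)$, and extend it continuously to $(\omega,\theta,\tx)\in Y\times\T\times E$ with the same bound and support properties. A product partition of unity approximates it uniformly by a finite sum $\hat a$ of terms $f_1(\omega)f_2(\theta)f_3(\tx)$. Here $f_1$ is cylindrical and supported in $\Int K$, $f_2\in C^\infty(\T)$, $f_3\in C_c^\infty(\bigcup_{\alpha\in\cA}J_\alpha)$, and $\supp f_2$ is disjoint from $\iota(\supp f_3)$. Take the approximation fine enough, and then $\delta\in(0,\frac14)$ small enough, that $|\hat a|\le\frac52\sqrt{\eps/c_0}$, that
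\begin{equation}\label{eq:hole}
\dist\big(\supp f_2,\iota(\supp f_3)\big)>\delta\quad\text{in each term},
\end{equation}
and that
\begin{equation}\label{eq:amp}
\big|\pa_\mu U(\omega,x,\tx)\,\Gamma(\omega,\tx,a',\vartheta)-Q(\omega,x,\tx,\vartheta)\big|\le\eta
\end{equation}
whenever $a'$ is a convex combination of values $\hat a(\omega,\theta,\tx)$ with $\dist(\theta,\iota(x))\le\delta$.

(ii) Approximate $Q$ by a finite sum of products, subtract the means in $\vartheta$, and integrate twice in $\vartheta$. This gives a finite sum $\zeta$ of terms $f_1(\omega,x)f_2(\tx)f_3(\vartheta)$, with $f_1$ cylindrical and supported in $\Int K$, $f_2\in C_c^\infty(E)$ and $f_3\in C^\infty(\T)$, such that
\begin{equation}\label{eq:zeta}
\big|\tfrac12\pa_{\vartheta\vartheta}\zeta+Q-\bar Q\big|\le\eta .
\end{equation}

(iii) Since $\cL_Uz_c\ge c_0$ on $K$, there are cylindrical functions $v_j(\omega)$ with
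\begin{equation}\label{eq:vj}
|\cL_UZ_j-v_j\,\cL_Uz_c|\le\eta\quad\text{on }K .
\end{equation}

(iv) Take a cylindrical $\kappa(\omega)\in[0,1]$, supported in $\Int K$ and equal to $1$ on the supports of all the $f_1$ in (i). Take a sawtooth $S\in C^\infty(\T)$ with $S'=1$ outside $(-\delta,\delta)$.

\emph{Step 3: the phases.} For a large integer $n$, put
\[
\tau=n^{-4},\qquad A=n^{-5},\qquad k=n^6,\qquad\lambda=n^{12}.
\]
From now on $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$, with $\eta$ and the objects of Step~2 fixed. They are uniform in all variables.

Choose smooth functions $\chi^l,\tilde\chi^l:\T\to[0,1]$, $l=0,1$, with $\chi^0+\chi^1=1$, $\tilde\chi^l=1$ on $\supp\chi^l$, and $\supp\tilde\chi^l\ne\T$. Choose $\sigma^l\in C^\infty(\T)$ with derivative $1$ on $\supp\tilde\chi^l$. For $j=(j_\alpha)\in\cJ$, with $\alpha$ ranging over $\cA_0\cup\{c\}$, define
\[
\chi_j=\prod_\alpha\chi^{j_\alpha}(z_\alpha/\tau),\qquad\tilde\chi_j=\prod_\alpha\tilde\chi^{j_\alpha}(z_\alpha/\tau),\qquad s_{j,\alpha}=\tau\,\sigma^{j_\alpha}(z_\alpha/\tau).
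\]
Thus $\sum_j\chi_j=1$, $s_{j,\alpha}=O(\tau)$, and $s_{j,\alpha}$ has the same first derivatives as $z_\alpha$ on $\supp\tilde\chi_j$. For $\alpha\in\cA_0$, let $D_\alpha$ be $X_\alpha$ multiplied by a cylindrical function equal to $1/X_\alpha z_\alpha$ on $K$. Set
\[
y_j=Z_j-s_{j,c}\Big(v_j-\sum_{\alpha\in\cA_0}s_{j,\alpha}D_\alpha v_j\Big),\qquad\theta_j=\lambda y_j .
\]
Let $\gamma\in\cA_0$. On $K\cap\supp\tilde\chi_j$, \eqref{eq:orth} gives $D_\gamma Z_j=D_\gamma s_{j,c}=0$ and $D_\gamma s_{j,\alpha}=\mathbf 1_{\{\alpha=\gamma\}}$. Therefore $D_\gamma y_j=s_{j,c}\sum_\alpha s_{j,\alpha}D_\gamma D_\alpha v_j$. For $\gamma\in\cA'$, the operator $X_\gamma$ annihilates every $s_{j,\alpha}$. Consequently, on $K\cap\supp\tilde\chi_j$,
\begin{equation}\label{eq:Xy}
X_\gamma y_j=O(\tau^2)\quad(\gamma\in\cA_0),\qquad X_\gamma y_j=X_\gamma Z_j+O(\tau)\quad(\gamma\in\cA').
\end{equation}

\emph{Step 4: the perturbation.} Let $\bar a(\omega,x)=\sum_j\chi_j(\omega)\,\hat a(\omega,\theta_j(\omega),x)$. We define an oscillation, a sawtooth term and a corrector by
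\begin{align*}
W_1(\omega,x)&=\frac{\sin2\pi kx}{2\pi k}\,\bar a(\omega,x),\\
W_2(\omega,x)&=A\,\kappa(\omega)\sum_j\tilde\chi_j(\omega)\,S\big(\theta_j(\omega)-\iota(x)\big),\\
W_3(\omega,x)&=k^{-2}\int\zeta(\omega,x,\tx,k\tx)\,\mu(\rmd\tx).
\end{align*}
These functions are cylindrical and supported in $\Int K$. Put $W'=W+W_1+W_2+W_3$ and $U'=V+W'$. All three terms are $o(1)$, and so are the first two $x$-derivatives of $W_2$ and $W_3$. In case (R), these derivatives are $o(1)$ even after multiplication by $1+|x|$. Hence
\begin{equation}\label{eq:grad}
\pa_xU'=\pa_xU+\bar a\cos2\pi kx+o(1).
\end{equation}
For large $n$ this proves the two estimates in the statement, and $\|\pa_xW'\|<p_0$. In particular $b_{U'}$ is bounded on compact subsets of $E$, uniformly in $n$.

The amplitude $\bar a(\omega,\cdot)$ vanishes on $\supp\varphi_c$ and on $J_\alpha$ for $\alpha\in\cA'$. So $\cL_{U'}Z_j=\cL_UZ_j+o(1)$ and $\cL_{U'}z_c=\cL_Uz_c+o(1)$. The product rule and \eqref{eq:vj} now give
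\begin{equation}\label{eq:Ly}
|\cL_{U'}y_j|=|\cL_UZ_j-v_j\cL_Uz_c|+o(1)\le\eta+o(1)\quad\text{on }K\cap\supp\tilde\chi_j .
\end{equation}
Introduce the slopes
\[
\xi_j(\omega,x)=\lambda A\,\kappa\,\tilde\chi_j\,S'(\theta_j-\iota(x)),\qquad\Xi=\sum_j|\xi_j|=O(n^7).
\]
Since $A/\tau\to0$, for each of the operators $\mathcal D=\cL_{U'}$ and $\mathcal D=X_\gamma$ we have
\begin{equation}\label{eq:DW2}
\mathcal DW_2=\sum_j\xi_j\,\mathcal Dy_j+o(1).
\end{equation}
Direct differentiation of the corrector gives
\begin{equation}\label{eq:DW3}
X_\gamma W_3=O(1/k),\qquad\cL_{U'}W_3=\int\tfrac12\pa_{\vartheta\vartheta}\zeta(\omega,x,\tx,k\tx)\,\mu(\rmd\tx)+O(1/k).
\end{equation}
For $\gamma\in\cA_0$, \eqref{eq:Xy} yields
\[
X_\gamma W_1=O\big((\tau^{-1}+\lambda\tau^2)/k\big)=o(1),\qquad X_\gamma W_2=O(n^7\tau^2)+o(1)=o(1).
\]
Thus $\|X_\gamma W'\|<c_0$ for large $n$, and $M_{\cA_0}[U']\ge c_0$ on $K\times\bar E$. It remains to prove \eqref{eq:approx} for $W'$.

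\emph{Step 5: the new residual.} We have
\begin{equation}\label{eq:split}
\begin{aligned}
\cR[U']={}&\Big[\cR[U]+\int\pa_\mu U\,(b_{U'}-b_U)\,\rmd\mu+\cL_{U'}W_3\Big]+\cL_{U'}W_2\\
&+\Big[\cL_{U'}W_1+\tfrac12\pa_{xx}W_1+H(x,\mu,\pa_xU')-H(x,\mu,\pa_xU)\Big]+o(1).
\end{aligned}
\end{equation}
By \eqref{eq:Ly} and \eqref{eq:DW2}, $|\cL_{U'}W_2|\le\eta\,\Xi+o(1)(1+\Xi)$. To estimate the brackets at a point $(\omega,x)\in K\times\bar E$, we distinguish two cases.

\emph{Case 1: $\kappa(\omega)=1$, and $\dist(\theta_j(\omega),\iota(x))>\delta$ for some $j$ with $\chi_j(\omega)>0$.} For this $j$ we have $\xi_j=\lambda A$, so $\Xi\ge n^7$. The first bracket in \eqref{eq:split} is $O(1)$. The second bracket and each $X_\gamma W_1$ are $O(k+\lambda/k)=O(n^6)$. All these terms are therefore $o(1)\,\Xi$.

\emph{Case 2: otherwise.} If $\kappa(\omega)\ne1$, then $\hat a$ vanishes identically near $\omega$. If $\kappa(\omega)=1$, every $j$ with $\chi_j(\omega)>0$ has $\dist(\theta_j(\omega),\iota(x))\le\delta$, and by \eqref{eq:hole} its contribution to $W_1$ vanishes near $(\omega,x)$. The remaining $\chi_j$ vanish at $\omega$ together with their first derivatives, because $\chi^l\ge0$. In both situations $\pa_xW_1$, $\pa_{xx}W_1$, $\cL_{U'}W_1$ and $X_\gamma W_1$ are zero at $(\omega,x)$. The second bracket is thus $o(1)$.

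Moreover, for every $\tx$, the value $\bar a(\omega,\tx)$ is a convex combination of the kind allowed in \eqref{eq:amp}. By \eqref{eq:grad}, \eqref{eq:amp}, \eqref{eq:DW3} and \eqref{eq:cancel}, the first bracket differs by at most $\eta+o(1)$ from
\[
\int\big(-\bar Q+Q+\tfrac12\pa_{\vartheta\vartheta}\zeta\big)(\omega,x,\tx,k\tx)\,\mu(\rmd\tx).
\]
By \eqref{eq:zeta} this integral is at most $\eta$ in absolute value. The bound is pointwise in $\tx$, so it holds for singular $\mu$ as well.

In both cases we obtain, for large $n$,
\begin{equation}\label{eq:newres}
|\cR[U']|\le3\eta\,(1+\Xi),\qquad X_\gamma W_1=o(1)\,\Xi .
\end{equation}

\emph{Step 6: the new gradient.} At a given point of $K\times\bar E$, choose $j$ with $|\xi_j|\ge\Xi/N$. Let $\gamma$ belong to the $j$-th group of $\cA'$, so that $X_\gamma Z_{j'}=0$ for $j'\ne j$. By \eqref{eq:Xy}, \eqref{eq:DW2}, \eqref{eq:DW3} and \eqref{eq:newres},
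\[
X_\gamma U'=X_\gamma U+\xi_j\,X_\gamma Z_j+o(1)(1+\Xi).
\]
Two indices of the group have $X_\gamma Z_j\ge c_0$ and two have $X_\gamma Z_j\le-c_0$. The point $x$ lies in at most one of the four closed intervals. For large $n$ it follows that $M_{\cA'}[U']\ge\frac{c_0}{2N}\Xi-C_U$, where $C_U=1+\max_\gamma\|X_\gamma U\|$. Hence
\[
M_{\cA_0\cup\cA'}[U']\ge\max\Big\{c_0,\ \frac{c_0}{2N}\,\Xi-C_U\Big\}\ge c_1(1+\Xi),
\]
where $c_1>0$ depends only on $c_0$, $N$ and $C_U$. In particular it does not depend on $\eta$ or $n$. We choose $\eta<\eps'c_1/3$ in Step~2 and then take $n$ large. By \eqref{eq:newres}, $W'$ is an $(\eps',3-i)$-solution.
\end{proof}

\subsection{Infinitely many viscosity solutions}

\begin{thm}\label{thm:flex}
Let Assumption~\ref{as:ci} hold, and let $W_*$ be any cylindrical function supported in $\Int K$. There are $s_0,C>0$ such that, for all $s\in(0,s_0)$ and $\eta>0$, the master equation has a viscosity solution $U$ with
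\[
U=V\ \text{ for }(t,\mu)\notin K,\qquad\|U-V-sW_*\|\le\eta,\qquad\|\pa_xU-\pa_xV\|\le C\sqrt s .
\]
It is the limit of a sequence as in Lemma~\ref{lem:stab}. In particular, there are infinitely many viscosity solutions.
\end{thm}

\begin{proof}
By \eqref{eq:res}, $\cR[V+sW_*]=O(s)$. For small $s$, the function $W^{(0)}=sW_*$ is therefore an $(\eps_0,1)$-solution with $\eps_0=C's$, and $\|\pa_xW^{(0)}\|+2C_*\sqrt{\eps_0}<p_0$. Set $\eps_q=4^{-q}\min\{\eps_0,\eta\}$ for $q\ge1$, so that $\sum_{q\ge0}\sqrt{\eps_q}\le2\sqrt{\eps_0}$. Lemma~\ref{lem:step} can then be applied indefinitely. It gives $(\eps_q,i_q)$-solutions $W^{(q)}$ with
\[
\|W^{(q+1)}-W^{(q)}\|\le\eps_{q+1},\qquad\|\pa_xW^{(q+1)}-\pa_xW^{(q)}\|\le C_*\sqrt{\eps_q}.
\]
The functions $U_q=V+W^{(q)}$ and their $x$-derivatives converge uniformly, and the limit $U$ satisfies the stated bounds. Off $K$ we have $U_q=V$ and $\cR[U_q]=0$. On $K$ we have \eqref{eq:approx}. By Lemma~\ref{lem:stab}, $U$ is a viscosity solution. Taking $W_*\neq0$, $\eta=s\|W_*\|/2$ and $s\downarrow0$ gives solutions that differ from $V$ and converge to it.
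\end{proof}

\section{The uniqueness dichotomy}\label{sec:main}

We now combine Theorems~\ref{thm:ws} and~\ref{thm:flex}, and then return to the elliptic equation on the line.

\begin{thm}\label{thm:main}
Let $d\ge1$, $E=\T^d$, $\beta=0$, $T>0$, $r\ge0$ and $h\in C^\infty(\R^d)$. The following are equivalent.
\begin{itemize}
\item[(i)] $h$ is a polynomial of degree at most two.
\item[(ii)] For all Lipschitz $F,G$ on $\T^d\times\cP$ such that \eqref{eq:par} with $H=h(y)+F(x,\mu)$ has a Lipschitz solution, this equation has exactly one viscosity solution.
\end{itemize}
If \textup{(i)} fails, there are $F$ and $G$ of the form $f_1(x)+\la\mu,f_2\ra$, with $f_1,f_2$ smooth, for which \eqref{eq:par} has a smooth solution and infinitely many viscosity solutions. The same is true of \eqref{eq:ell} for every $r>0$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:ws}(a) shows that (i) implies (ii). Suppose that (i) fails.

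\emph{Step 1: $d=1$.} Choose $y_0$ with $h'''(y_0)\ne0$. Choose $v\in C^\infty(\T)$ with $v'=y_0$ on an open arc, and a smooth $g\not\equiv0$ with compact support in this arc. Set
\[
V=G=v(x)+\la\mu,g\ra,\qquad F=rv-\tfrac12v''-h(v')+\big\la\mu,\ rg-\tfrac12g''-h'(v')g'\big\ra .
\]
Then $V$ is a classical and Lipschitz solution of both \eqref{eq:ell} and \eqref{eq:par}. The function \eqref{eq:nondeg} equals $h'''(y_0)g'(\tx)$, which takes both signs. Theorem~\ref{thm:flex} applies.

\emph{Step 2: $d\ge2$.} If $h$ were a polynomial of degree at most two on every line $\R\mathbf n$, $\mathbf n\in\Z^d\setminus\{0\}$, it would agree on a dense set with its second-order Taylor polynomial at $0$, and (i) would hold. So $\hat h(p)=|\mathbf n|^{-2}h(p\,\mathbf n)$ has a nonzero third derivative somewhere, for some $\mathbf n$. Apply Step~1 to $\hat h$, with horizon $|\mathbf n|^2T$ and discount rate $r/|\mathbf n|^2$, and mark the resulting objects with hats. Let $\pi(x)=\mathbf n\cdot x\in\T$. Lift functions and data by
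\[
U(t,x,\mu)=\hat U(|\mathbf n|^2t,\pi x,\pi_\#\mu),\qquad F=|\mathbf n|^2\hat F(\pi x,\pi_\#\mu),\qquad G=\hat G(\pi x,\pi_\#\mu),
\]
and put $\rho_\alpha=|\mathbf n|^{-2}(\hat\rho_\alpha\circ\pi)\,\mathbf n$. Since $\mathbf n\cdot\nabla h(p\,\mathbf n)=|\mathbf n|^2\hat h'(p)$, we have
\[
\cR[U]=|\mathbf n|^2\hat\cR[\hat U],\qquad X_\alpha U=\hat X_\alpha\hat U
\]
for every test function $\hat U$. The sequences of Theorem~\ref{thm:flex} thus lift to sequences that satisfy the hypotheses of Lemma~\ref{lem:stab} on $\T^d$. As $\pi$ and $\pi_\#$ are onto, distinct limits have distinct lifts.
\end{proof}

The costs in Theorem~\ref{thm:main} satisfy the Lasry--Lions monotonicity condition, with equality. By Theorem~\ref{thm:ws}(b), the additional solutions of \eqref{eq:par} are neither uniformly semiconcave nor uniformly semiconvex in $x$. Strong displacement monotonicity does not prevent non-uniqueness either.

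\begin{cor}\label{cor:line}
Let $E=\R$, $\beta=0$ and $r>0$. Let $h(y)=\cos y-\frac{r+2}2y^2$, let $g\in C_c^\infty(0,\pi)$ be nonzero, and set
\[
H(x,\mu,y)=h(y)-h(x)+\tfrac r2x^2-\tfrac12+\big\la\mu,\ rg-\tfrac12g''-h'g'\big\ra .
\]
This Hamiltonian satisfies all the assumptions of \cite[Sections~3--5]{SY2}, and the value function of the discounted game is $V(x,\mu)=\frac12x^2+\la\mu,g\ra$. For every $\eps>0$, the elliptic master equation \eqref{eq:ell} has infinitely many viscosity solutions $U$ with
\[
\sup|U-V|+\sup|\pa_xU-\pa_xV|\le\eps .
\]
The same holds for \eqref{eq:par} with $G=V$ and any $T>0$.
\end{cor}

\begin{proof}
We have $r+1\le-\pa_{yy}H\le r+3$ and $2r+1\le\pa_{xx}H\le2r+3$. The mixed derivatives $\pa_{xy}H$, $\pa_{x\mu}H$ and $\pa_{y\mu}H$ vanish. All derivatives of order at least two in $(x,y)$ are bounded, and $\pa_\mu H$ is a smooth compactly supported function of $\tx$ alone. The assumptions of \cite{SY2} ask for such regularity, for convexity and concavity constants above $r/2$, and for smallness of the mixed derivatives, so they hold.

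Substitution shows that $V$ solves \eqref{eq:ell}. The equilibrium forward-backward system of \cite{SY2} is solved by $Y_t=X_t$ and $\rmd X_t=h'(X_t)\rmd t+\rmd B_t$, and this process has bounded second moments. It\^o's formula for $\rme^{-rt}V$ then identifies $V$ with the value function. Finally, we are in case (R) of Assumption~\ref{as:ci}, and \eqref{eq:nondeg} equals $g'(\tx)\sin\tx$, which takes both signs. Theorem~\ref{thm:flex} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} C. Bertucci, Monotone solutions for mean field games master equations: continuous state space and common noise, arXiv:2107.09531.

\bibitem{BLL} C. Bertucci, J.-M. Lasry and P.-L. Lions, On Lipschitz solutions of mean field games master equations, arXiv:2302.05218.

\bibitem{BL} C. Bertucci and P.-L. Lions, An approximation of the squared Wasserstein distance and an application to Hamilton--Jacobi equations, preprint, 2024.

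\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.

\bibitem{CP} P. Cardaliaguet and A. Porretta, Long time behavior of the master equation in mean field game theory, \emph{Anal. PDE} 12 (2019), 1397--1453.

\bibitem{CS} P. Cardaliaguet and P. Souganidis, Weak solutions of the master equation for mean field games with no idiosyncratic noise, arXiv:2109.14911.

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications II}, Springer, 2018.

\bibitem{CeD} A. Cecchin and F. Delarue, Weak solutions to the master equation of potential mean field games, arXiv:2204.04315.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton--Jacobi equations, \emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{DaSe} S. Daudin and B. Seeger, A comparison principle for semilinear Hamilton--Jacobi--Bellman equations in the Wasserstein space, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

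\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem{Eke} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{Evans} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{FK} J. Feng and M. Katsoulakis, A comparison principle for Hamilton--Jacobi equations related to controlled gradient flows in infinite dimensions, \emph{Arch. Ration. Mech. Anal.} 192 (2009), 275--310.

\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity, \emph{Ann. Probab.} 50 (2022), 2178--2217.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--252.

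\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{LLMW} M. Li, X. Liu, C. Mou and Z. Wu, Master equations for mean field game of controls: a unification of weak solution notions, arXiv:2609.16524.

\bibitem{Lions} P.-L. Lions, Lectures on mean field games, Coll\`ege de France, 2007--2012.

\bibitem{Mey} C. Meynard, Monotone solutions to mean field games master equation in the $L^2$-monotone setting, arXiv:2505.10045.

\bibitem{MZ} C. Mou and J. Zhang, Wellposedness of second order master equations for mean field games with nonsmooth data, \emph{Mem. Amer. Math. Soc.} 302 (2024); arXiv:1903.09907.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{SY1} Y. Song and Z. Yang, On discounted infinite-time mean field games, arXiv:2505.15131.

\bibitem{SY2} Y. Song and Z. Yang, Infinite-time mean field FBSDEs and the associated elliptic master equations, arXiv:2510.03707.

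\end{thebibliography}

\end{document}
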